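\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\DIFF}{\mathfrak{D}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Differentiating fractional powers of modular forms]{Differentiating fractional powers\\ of Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

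\begin{document}

\begin{abstract}
We give a short proof of a theorem of Grushevsky, Ibukiyama, Mondello and Salvati Manni: for a Siegel modular form $F$ of genus $g$ and weight $a\geq g/2$, a differential operator extends $\det(\pa F)$ from the zero locus of $F$ to a modular form of weight $ga+2$, with controlled vanishing at the boundary. The extension is obtained by applying $\det(\pa)$ to the power of $F$ that has weight $(g-1)/2$. The proof needs only the chain rule, the Gaussian integral, and the standard generators of the symplectic group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modular forms and the moving slope}
Let $\calA_g$ be the moduli space of principally polarized abelian varieties of dimension $g\geq 2$. A Siegel modular form of weight $a$ that vanishes to order $b$ at the boundary cuts out a divisor of slope $a/b$. Two forms without a common factor give an upper bound for the moving slope of $\calA_g$, namely the larger of their slopes. Grushevsky, Ibukiyama, Mondello and Salvati Manni \cite{gims} produce the second form by differentiating the first. In this way they recover the moving slope for $2\leq g\leq 4$ and bound it by $271/35$ for $g=5$.

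Their construction rests on Ibukiyama's theorem \cite{ibu} that suitable pluriharmonic polynomials define operators preserving modularity. They describe the relevant space of polynomials by invariant theory, compute Laplacians of mixed determinants, and check that a certain system of coefficients satisfies the resulting linear relations. Here we prove their main theorem without any of these steps.

\subsection{Context}
On the Siegel upper half-space $\HH_g$ consider the operators
\[
\pa_{ij}:=\frac{1+\delta_{ij}}{2}\frac{\pa}{\pa\tau_{ij}},\qquad
\pa:=(\pa_{ij})_{1\leq i,j\leq g},\qquad \square:=\det(\pa).
\]
Thus $\square F$ is linear in $F$ and of order $g$, while $\det(\pa F)$ is a polynomial of degree $g$ in the first derivatives of $F$.

We use two classical ideas. The first is that $\square$ takes weight $\frac{g-1}{2}$ to weight $\frac{g+3}{2}$. This analogue of Bol's identity \cite{bol} belongs to the theory of Maass operators \cite{maass}; see also \cite{ck}, and \cite{bc,hundley} for treatments by representation theory. We prove it directly in Section~\ref{sec:det}, by testing it on Gaussians in $g-1$ vectors. These functions are familiar from singular modular forms \cite{frei} and from the Weil representation \cite{kv}.

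The second idea is to reach this special weight by raising a form to a fractional power. It goes back at least to Resnikoff \cite{res}, whose work continues Rankin's study \cite{rankin} of polynomials in the derivatives of an elliptic modular form. For $g=2$ the operator below is a constant multiple of the one recorded under Resnikoff's name in \cite[(8.1)]{cmy}.

We therefore claim no novelty for the operator or for its modularity. Our contribution is to observe that it has all the properties required in \cite{gims}, and to give a short, self-contained verification.

\subsection{Main result}
The following is \cite[Theorem A]{gims}, together with a formula for the operator.

\begin{mainthm}\label{thm:main}
Let $g\geq 2$ and $a\geq\frac g2$ be integers, and put $\alpha:=\frac{g-1}{2a}$. The expression
\begin{equation}\label{eq:main}
\DIFF_{g,a}(F):=\frac{F^{g-\alpha}\,\square(F^\alpha)}{\alpha(\alpha-1)\cdots(\alpha-g+1)}
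\end{equation}
is a polynomial with constant coefficients in $F$ and its derivatives. For every Siegel modular form $F$ of genus $g$ and weight $a$, with vanishing order $b$ at the boundary:
\begin{itemize}
\item[(i)] $\DIFF_{g,a}(F)$ is a Siegel modular form of weight $ga+2$ that vanishes to order at least $gb$ at the boundary;
\item[(ii)] $\DIFF_{g,a}(F)\equiv\det(\pa F)\pmod F$; in particular, the two functions agree on $\{F=0\}$.
\end{itemize}
\end{mainthm}

The hypothesis on $a$ has a simple role: it gives $0<\alpha<1$, so that the denominator in \eqref{eq:main} is non-zero. The proof also covers forms with a character (Remark~\ref{rem:char}). The refined statement \cite[Theorem 6.2]{gims} follows by Lagrange interpolation (Theorem~\ref{thm:precise}). The applications to slopes in \cite{gims} use the operator only through (i) and (ii), so \eqref{eq:main} can be used in all of them.

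\subsection{Structure of the paper}
Section~\ref{sec:forms} fixes notation, and Section~\ref{sec:det} establishes the transformation law of $\square$. In Section~\ref{sec:op} we prove Theorem~\ref{thm:main}, and then derive explicit formulas and the refined statement.

\section{Siegel modular forms}\label{sec:forms}
In this section we collect the few standard facts that we need; see \cite{frei}.

\subsection{The symplectic action}
The space $\HH_g$ consists of the complex symmetric $g\times g$ matrices $\tau$ with $\operatorname{Im}\tau>0$. For $a\in\ZZ$, the group $\Sp(2g,\RR)$ acts on the right on holomorphic functions on $\HH_g$ by
\[
(F|_a\gamma)(\tau):=\det(C\tau+D)^{-a}F\big((A\tau+B)(C\tau+D)^{-1}\big),
\qquad \gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right).
\]
This group is generated by the translations $\tau\mapsto\tau+B$, with $B$ real symmetric, and by $J=\left(\begin{smallmatrix}0&-1_g\\1_g&0\end{smallmatrix}\right)$, which acts as $\tau\mapsto-\tau^{-1}$. As $g\geq2$, the \emph{Siegel modular forms of weight $a$} are the holomorphic $F$ with $F|_a\gamma=F$ for all $\gamma\in\Sp(2g,\ZZ)$.

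\subsection{Vanishing order at the boundary}\label{sec:ord}
A modular form has a Fourier--Jacobi expansion $F=\sum_{r\geq0}f_rq^r$, where $q=\exp(2\pi i\tau_{gg})$ and the $f_r$ depend on the other entries of $\tau$. Its \emph{vanishing order} $\ord F$ is the least $r$ with $f_r\not\equiv0$, and $\ord 0=\infty$. The same definition applies to any series of this shape. Differentiating such a series does not lower its order, and orders add under multiplication.

\section{The determinant operator}\label{sec:det}
In this section we determine how $\square$ behaves under $J$. Fix a holomorphic branch of $\log\det\tau$ on the convex domain $\HH_g$. For $f$ holomorphic on an open subset $U\subset\HH_g$, and for $-\tau^{-1}\in U$, put
\[
f^*(\tau):=\det(\tau)^{-(g-1)/2}f(-\tau^{-1}).
\]

\begin{prop}\label{prop:bol}
For every such $f$ we have $\square(f^*)=\det(\tau)^{-2}\,(\square f)^*$.
\end{prop}

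We will see that the difference of the two sides has order less than $g$ in $f$ and annihilates a family of Gaussians. The next lemma then forces it to vanish.

\begin{lm}\label{lm:zero}
Let $P$ be a polynomial of degree less than $g$ on the space of complex symmetric $g\times g$ matrices. If $P(\pi iXX^t)=0$ for all real $g\times(g-1)$ matrices $X$, then $P=0$.
\end{lm}

\begin{proof}
The hypothesis is a polynomial identity in $X$, so it also holds for complex $X$. A degenerate complex quadratic form in $g$ variables is a sum of $g-1$ squares of linear forms, so $P$ vanishes on every singular symmetric matrix. If a symmetric matrix $T$ has $g$ distinct eigenvalues, then $u\mapsto P(T-u1_g)$ has $g$ roots and degree less than $g$, and hence $P(T)=0$. Such matrices $T$ are dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bol}]
From $df=\tr(\pa f\,d\tau)$ and $d(-\tau^{-1})=\tau^{-1}(d\tau)\tau^{-1}$ we get the chain rule
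\[
\pa\big(f(-\tau^{-1})\big)=\tau^{-1}\cdot(\pa f)(-\tau^{-1})\cdot\tau^{-1}.
\]
Expand $\square(f^*)$ using this and the Leibniz rule. Derivatives of $f$ of order $g$ arise only when all $g$ differentiations fall on $f$, so that the factors $\det(\tau)^{-(g-1)/2}$ and $\tau^{-1}$ are treated as constants. Since $\det(\tau^{-1}T\tau^{-1})=\det(\tau)^{-2}\det T$, these terms add up to $\det(\tau)^{-2}(\square f)^*$. Hence for each $\tau\in\HH_g$ there is a polynomial $P_\tau$ of degree less than $g$, independent of $f$ and $U$, such that
\begin{equation}\label{eq:error}
\square(f^*)(\tau)-\det(\tau)^{-2}(\square f)^*(\tau)=\big(P_\tau(\pa)f\big)(-\tau^{-1}).
\end{equation}

For a real $g\times(g-1)$ matrix $X$, let $e_X(\tau):=\exp(\pi i\tr(XX^t\tau))$. Then $P(\pa)e_X=P(\pi iXX^t)\,e_X$ for every polynomial $P$. In particular $\square e_X=0$, because $XX^t$ is singular. Now apply the Gaussian integral
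\[
\det(\tau/i)^{-1/2}\exp(-\pi i\,x^t\tau^{-1}x)=\int_{\RR^g}\exp(\pi i\,y^t\tau y+2\pi i\,x^ty)\,dy
\]
to each of the $g-1$ columns $x$ of $X$, and multiply the results. For a constant $c$ this gives
\[
e_X^*(\tau)=c\int_{\RR^{g\times(g-1)}}e_Y(\tau)\,\exp(2\pi i\tr(X^tY))\,dY.
\]
The integrand has Gaussian decay in $Y$, locally uniformly in $\tau$, so we may differentiate under the integral sign. As $\square e_Y=0$ for all $Y$, we obtain $\square(e_X^*)=0$.

Thus both terms on the left of \eqref{eq:error} vanish for $f=e_X$. It follows that $P_\tau(\pi iXX^t)=0$ for all $X$, and $P_\tau=0$ by Lemma~\ref{lm:zero}.
\end{proof}

\section{The non-linear differential operator}\label{sec:op}
In this section we apply $\square$ to powers of a holomorphic function $F$ on $\HH_g$. We assume $F\not\equiv0$, since for $F\equiv 0$ there is nothing to prove. We write $(u)_m:=u(u-1)\cdots(u-m+1)$.

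\subsection{Powers of $F$}
Near a point where $F\neq0$, choose a branch of $\log F$, and so of $F^u$ for all $u\in\CC$. In applying
$\square=\sum_{\sigma\in S_g}\sgn(\sigma)\,\pa_{1\sigma(1)}\cdots\pa_{g\sigma(g)}$
to $F^u$, each differentiation either falls on the power of $F$, creating a new first derivative, or falls on a derivative already present. Collecting the terms in which the first case occurs $m$ times, we find
\begin{equation}\label{eq:expand}
F^{g-u}\,\square(F^u)=\sum_{m=1}^g(u)_m\,F^{g-m}E_m(F).
\end{equation}
Here $E_m(F)$ is an integer linear combination, independent of $u$, of products of $m$ derivatives of $F$ of total order $g$. For $m=g$ every differentiation creates a first derivative, so $E_g(F)=\det(\pa F)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0<\alpha<1$, we have $(\alpha)_g\neq0$, and \eqref{eq:expand} gives
\begin{equation}\label{eq:poly}
\DIFF_{g,a}(F)=\det(\pa F)+\sum_{m=1}^{g-1}\frac{(\alpha)_m}{(\alpha)_g}\,F^{g-m}E_m(F).
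\end{equation}
So $\DIFF_{g,a}(F)$ is a polynomial in $F$ and its derivatives. It is independent of the branch of $\log F$, is holomorphic on all of $\HH_g$, and satisfies (ii). Each monomial in \eqref{eq:poly} is a product of $g$ factors, each of which is $F$ or a derivative of $F$. By Section~\ref{sec:ord}, $\ord F=b$ implies $\ord\DIFF_{g,a}(F)\geq gb$.

For modularity, it suffices to show that every holomorphic $F$ satisfies
\begin{equation}\label{eq:cov}
\DIFF_{g,a}(F|_a\gamma)=\DIFF_{g,a}(F)|_{ga+2}\,\gamma\qquad\text{for all }\gamma\in\Sp(2g,\RR).
\end{equation}
This can be checked on generators. It holds for translations because \eqref{eq:poly} has constant coefficients. For $\gamma=J$, put $G:=F|_aJ$, and let $f$ be a branch of $F^\alpha$ on a ball where $F\neq0$. Since $a\alpha=\frac{g-1}{2}$, the function $f^*$ is a branch of $G^\alpha$. By Proposition~\ref{prop:bol},
\[
\Big(G^g\,\frac{\square(f^*)}{f^*}\Big)(\tau)
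=\det(\tau)^{-ga-2}\,\Big(F^g\,\frac{\square f}{f}\Big)(-\tau^{-1}).
\]
Dividing by $(\alpha)_g$ gives \eqref{eq:cov} for $J$ wherever $G\neq0$, and hence everywhere by continuity.
\end{proof}

\begin{rem}\label{rem:char}
Identity \eqref{eq:cov} holds for the whole real symplectic group, and $\DIFF_{g,a}$ is homogeneous of degree $g$. So the operator sends a form with character $\chi$, for any subgroup, to a form with character $\chi^g$. In particular, for $g=2$ it sends forms with the sign character of $\Sp(4,\ZZ)$ to forms with trivial character. The bound on the vanishing order is proved in the same way, with exponents $r\in\frac12\ZZ$.
\end{rem}

\subsection{Explicit formulas}
We finish by deducing the refined form of the theorem. Let $R_1,\dots,R_g$ be symmetric $g\times g$ matrices of indeterminates. As in \cite{gims}, write $\CC[R_1,\dots,R_g]_2$ for the space of polynomials $Q$ in their entries such that
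\[
Q(AR_1A^t,\dots,AR_gA^t)=\det(A)^2\,Q(R_1,\dots,R_g)\qquad\text{for all }A\in\GL(g,\CC),
\]
and set
\[
\calD_Q(F)(\tau):=Q(\pa_{\tau_1},\dots,\pa_{\tau_g})\big(F(\tau_1)\cdots F(\tau_g)\big)\big|_{\tau_1=\dots=\tau_g=\tau}\,.
\]

\begin{thm}\label{thm:precise}
With $g,a,\alpha$ as in Theorem~\ref{thm:main}, the polynomial
\[
Q:=\sum_{\emptyset\neq I\subset\{1,\dots,g\}}(-1)^{g-|I|}\,\frac{g-\alpha}{|I|-\alpha}\,\det\Big(\sum_{h\in I}R_h\Big)
\]
lies in $\CC[R_1,\dots,R_g]_2$ and satisfies $\calD_Q=g!\,\DIFF_{g,a}$.

Moreover, let $F$ be a modular form of weight $a$, and let $Q'\in\CC[R_1,\dots,R_g]_2$ be such that $\calD_{Q'}(F)$ is a modular form of weight $ga+2$ equal to $g!\det(\pa F)$ on $\{F=0\}$. Then $F$ divides the modular form $\calD_Q(F)-\calD_{Q'}(F)$.
\end{thm}

\begin{proof}
Each determinant in the sum visibly lies in $\CC[R_1,\dots,R_g]_2$. By the Leibniz rule, the one indexed by a set of size $m$ yields the operator $F\mapsto F^{g-m}\square(F^m)$. On the other hand, \eqref{eq:expand} is a polynomial in $u$ of degree at most $g$ that vanishes at $u=0$. Lagrange interpolation at $u=0,1,\dots,g$, evaluated at $u=\alpha$, gives
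\[
g!\,\DIFF_{g,a}(F)=\sum_{m=1}^g(-1)^{g-m}\binom gm\frac{g-\alpha}{m-\alpha}\,F^{g-m}\,\square(F^m)=\calD_Q(F).
\]

For the last claim, put $H:=\calD_{Q-Q'}(F)$, and let $\mu$ be the multiplicity of $F$ along a component of $\{F=0\}\subset\HH_g$. We must show that $H$ vanishes there to order at least $\mu$. For $\mu=1$ this follows from the hypothesis and Theorem~\ref{thm:main}(ii). Suppose $\mu\geq2$. Taking $A$ scalar shows that $Q-Q'$ is homogeneous of degree $g$, so each term of $H$ distributes $g$ differentiations among $g$ copies of $F$. It therefore vanishes to order at least $g\mu-g\geq\mu$.
\end{proof}

\begin{exa}
Let $\square_{ij}$ be the signed $(i,j)$ cofactor of the matrix $\pa$. In genus $2$ and $3$, formula \eqref{eq:poly} reads
\begin{align*}
\DIFF_{2,a}(F)&=\det(\pa F)-\frac{2a}{2a-1}\,F\,\square F,\\
\DIFF_{3,a}(F)&=\det(\pa F)-\frac{a}{2a-1}\,F\sum_{i,j=1}^3(\pa_{ij}F)(\square_{ij}F)+\frac{a^2}{(a-1)(2a-1)}\,F^2\,\square F.
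\end{align*}
These are the operators of \cite{gims}. For $g\geq4$ the two constructions differ: \eqref{eq:poly} contains products of two second derivatives of $F$, which do not occur in \cite{gims}. By Theorem~\ref{thm:precise}, the modular forms they produce differ by a multiple of $F$.
\end{exa}

\end{document}
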